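# Cryptohermitian Scattering with Band-Matrix Metrics: Existence, Least Width and the Role of Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band-matrix (quasilocal) metrics are classified for all complex tridiagonal Hamiltonians $H$ with nonzero hoppings and a finitely supported interaction. Such a metric exists if and only if the scattering data satisfy two explicit conditions. All band metrics then have the form $\Theta_*p(H)$, where $\Theta_*$ is given in closed form and $p$ is a polynomial with prescribed signs. The least number of diagonals is evaluated exactly. Band metrics are shown to exist even for some strictly local complex potentials. In two or more dimensions they exist for no bounded local potential with a nonzero square-summable imaginary part.

## 1 Introduction and summary

In paper [1] Znojil studied a one-parameter non-Hermitian model of lattice scattering. For each $R$ he constructed a $(2R-1)$-diagonal solution $\Theta_R$ of

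$$H^\dagger\Theta=\Theta H. \tag{1}$$

The first few solutions came from computer algebra, and their pattern was extrapolated and proved by induction.

The present paper replaces that single model by the whole class of complex tridiagonal scatterers. We decide which of them possess a positive band metric, construct all such metrics, and find the least admissible $R$ (Theorem 1). The class includes strictly local potentials, whose locality was held responsible in [1] for the long range of the metric. We show that this obstruction is not general on the line. On $\mathbb Z^d$ with $d\ge2$ it does exclude band metrics, under a very weak hypothesis (Theorem 2).

Section 2 fixes the terminology and Section 3 reviews the open problems. Section 4 contains the classification. Section 5 applies it to three solvable models, Section 6 treats higher dimensions, and Section 7 adds a discussion.

## 2 Context: cryptohermitian Hamiltonians

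A *metric* for $H$ is a bounded, positive, boundedly invertible solution of (1). It makes $H$ self-adjoint in the inner product $\langle\cdot,\Theta\,\cdot\rangle$ [2]. A *band solution* is any matrix $X$, not necessarily Hermitian, with $H^\dagger X=XH$ and $X_{mn}=0$ for $|m-n|\ge R$. A *band metric* is both.

If $X$ is a band solution, so is $Xp(H)$ for every polynomial $p$. This is a familiar way of generating conserved quantities [3]. The difficulty lies in finding a first solution, in excluding others, and in securing positivity.

## 3 Scattering and problems with the range of the metric

### 3.1 The first problem: strictly local potentials

Jones [4, 5] constructed perturbative metrics for complex delta-function potentials. They mix incoming and outgoing waves arbitrarily far from the scatterer. Znojil [6, 7] avoided this by moving the non-Hermiticity into the hoppings, which gave diagonal metrics. Barnett and Joglekar [8] later found exact metrics for a local gain–loss pair in the middle of a finite chain. These have an antidiagonal part, so they again couple remote sites.

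### 3.2 The second problem: existence and completeness

After [1], sparse solutions of (1) were constructed for further individual models, mostly on finite chains [9, 10]. Band intertwiners of Darboux type were used to generate complex Jacobi matrices [11, 12]. We know of no earlier criterion for the existence of a band metric of a given scatterer, and of no formula for its least width.

Our tools are classical. We use Jost solutions [13] and the Burchnall–Chaundy idea of describing an operator by its action on the eigenfunctions of another [14].

## 4 Band-matrix metrics: their existence and construction

### 4.1 The class of models

Let $H$ be a complex tridiagonal matrix on $\ell^2(\mathbb Z)$ with nonzero off-diagonal elements. Assume that it equals the kinetic energy $-\triangle$ outside a finite block.

Choose $a_n$ with $a_n^2=H_{n,n+1}H_{n+1,n}$ and $a_n=1$ for large $|n|$. Let $G$ be an invertible diagonal matrix with $G_{n+1}=-G_nH_{n,n+1}/a_n$. Then $GHG^{-1}$ is symmetric, and $\Theta\mapsto G^\dagger\Theta G$ carries its metrics onto those of $H$ without changing their width. We may therefore assume

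$$(H\psi)_n=-a_n\psi_{n+1}-a_{n-1}\psi_{n-1}+(2+v_n)\psi_n,\qquad H^\dagger=\bar H .$$

Put $E(z)=2-z-z^{-1}$, and write $z=e^{ik}$ on the unit circle. A bar over a Laurent polynomial conjugates its coefficients only.

Let $f^\pm(z)$ solve $Hf=E(z)f$ with $f^\pm_n=z^{\pm n}$ for $\pm n\gg1$. By the recurrence, $f_n^\pm$ is a Laurent polynomial whose lowest term is a nonzero multiple of $z^{\pm n}$. The Wronskian $W_n(f,g)=a_n(f_ng_{n+1}-f_{n+1}g_n)$ obeys

$$W_n(f,g)-W_{n-1}(f,g)=g_n(Hf)_n-f_n(Hg)_n. \tag{2}$$

Hence the Laurent polynomials

$$w(z)=W\big(f^-(z),f^+(z)\big),\qquad s(z)=W\big(f^-(1/z),f^+(z)\big)$$

do not depend on $n$. The first has a simple pole at $z=0$. Taking Wronskians verifies that

$$(z-z^{-1})f^+(z)=w(z)f^-(1/z)-s(z)f^-(z), \tag{3}$$

$$(z-z^{-1})f^-(z)=w(z)f^+(1/z)-s(1/z)f^+(z), \tag{4}$$

$$w(z)w(1/z)-s(z)s(1/z)=-(z-z^{-1})^2=4\sin^2k. \tag{5}$$

The transmission and reflection amplitudes are

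$$t=\frac{z-z^{-1}}{w(z)},\qquad r_L=-\frac{s(z)}{w(z)},\qquad r_R=-\frac{s(1/z)}{w(z)}.$$

There are no square-summable solutions for $E\in[0,4]$. The eigenvalues are $E_j=E(z_j)$, where $z_j$ are the zeros of $w$ in $0<|z|<1$, and the eigenvectors are $\psi_j=f^+(z_j)$. By (3), $s(z_j)\ne0$.

Sum (2) for the pair $(\partial_zf^-,f^+)$ over $n\le0$ and for the pair $(f^-,\partial_zf^+)$ over $n>0$. This gives $w'(z_j)=E'(z_j)\sum_nf^-_nf^+_n$. With (3) we obtain

$$\sum_n\psi_{j,n}^2=\frac{z_j\,w'(z_j)\,s(z_j)}{(z_j-z_j^{-1})^2}. \tag{6}$$

The case $s\equiv0$ is trivial. There (5) forces $w=\pm(z-z^{-1})$, and (3) gives $f^+_n(z)=\pm f^-_n(1/z)$. Thus $f_n^+$ is a multiple of $z^n$, and the recurrence yields $v_n=0$ and $a_n^2=1$. This is free motion. From now on we assume $s\not\equiv0$.

### 4.2 A tridiagonal solution for a local potential

Take $a_n\equiv1$, $v_0=v$, $v_1=\bar v$, and no other interaction. Insertion in (1) shows that

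$$\Theta_*=\begin{bmatrix}\ddots&\ddots&&&&\\ \ddots&|v|^2&\bar v&&&\\ &v&0&\bar v&&\\ &&v&0&\bar v&\\ &&&v&|v|^2&\ddots\\ &&&&\ddots&\ddots\end{bmatrix} \tag{7}$$

is a band solution, with the two zeros at sites $0$ and $1$. Far from the origin it multiplies $z^n$ by $|v|^2+v/z+\bar vz$. For this model that function equals $-s(z)/z$, so the solution is encoded in the reflection amplitude.

### 4.3 The general rule

The relevant part of $s$ is isolated by a factorization.

**Lemma.** Let $u\not\equiv0$ be a Laurent polynomial, and let $N(\zeta)$ be the order of its zero at $\zeta\ne0$. Suppose that

$$u(z)u(1/z)\ge0\quad\text{and}\quad N(z)=N(\bar z)\qquad\text{for }|z|=1. \tag{8}$$

Put $e(\zeta)=N(\zeta)-N(\bar\zeta)$ and

$$\sigma(z)=\prod_{0<|\zeta|<1}\big[(z-\zeta)(z^{-1}-\bar\zeta)\big]^{\max(e(\zeta),0)}.$$

Then $\sigma>0$ on the circle, $\sigma(z)$ and $\sigma(1/z)$ have no common zero, and $u=\sigma q$ for a Laurent polynomial $q$ with real coefficients.

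*Proof.* Positivity is clear. Reality on the circle gives $u(z)u(1/z)=\bar u(z)\bar u(1/z)$, that is, $e(\zeta)=e(1/\bar\zeta)$. So $\sigma$ vanishes to order $\max(e(\zeta),0)$ at every $\zeta\neq0$. The function $\sigma(1/z)=\bar\sigma(z)$ vanishes only where $e<0$.

The quotient $u/\sigma$ vanishes to order $\min(N(\zeta),N(\bar\zeta))$. Hence it equals $cq_0$, where $q_0$ has real coefficients. On the circle $u(z)u(1/z)=c^2\sigma(z)\sigma(1/z)|q_0|^2$, so $c$ is real. ∎

**Theorem 1.** $H$ has a band metric if and only if

- (i) all zeros of $w$ in $0<|z|<1$ are real and simple, and
- (ii) $s$ satisfies (8). Equivalently, for $0<k<\pi$ one has $r_Lr_R/t^2\le0$, and $|r_L/r_R|$ is bounded above and away from zero.

Assume (i) and (ii), and write $s=\sigma q$ as in the Lemma. Then the following holds.

- (a) The band solutions are exactly the matrices $\Theta_*p(H)$ with $p$ a polynomial, where
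$$(\Theta_*)_{mn}=\operatorname*{Res}_{z=0}\ \frac{\sigma(z)\,t(z)\,\bar f^+_m(z)\,f^-_n(z)}{z}. \tag{9}$$
- (b) Put $\varepsilon_j=\operatorname{sgn}\big(z_jw'(z_j)q(z_j)\big)$. The matrix $\Theta_*p(H)$ is a metric if and only if $p>0$ on $[0,4]$ and $\varepsilon_jp(E_j)>0$ for all $j$.
- (c) The narrowest band metric has $2R_{\min}-1$ diagonals, where
$$R_{\min}=1+\delta+\nu .$$
Here $\delta$ is the number of zeros of $\sigma$ in $0<|z|<1$, counted with multiplicity. The number $\nu$ counts the sign changes along the energy axis when $E_j$ carries the sign $\varepsilon_j$ and $[0,4]$ carries the sign $+$.

### 4.4 The proof

**Step 1: symbols.** Let $X$ be a band solution, and put $y_j(m)=X_{m+1,m+1+j}-X_{m,m+j}$. Far from the interaction, (1) reads $y_j(m)=y_{j+2}(m-1)$. Finitely many iterations lead out of the band, so $y_j(m)=0$ for large $|m|$. (For $H=-\triangle$ this holds for all $m$, and the band solutions are just the band Toeplitz matrices.)

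Thus $X$ is Toeplitz at both ends, with symbols $\theta_\pm(z)=\sum_jz^j\lim_{m\to\pm\infty}X_{m,m+j}$. The sequences $Xf^\pm$ solve the difference equation for $\bar H$, and their asymptotics identify them as

$$Xf^+(z)=\theta_+(z)\bar f^+(z),\qquad Xf^-(z)=\theta_-(1/z)\bar f^-(z). \tag{10}$$

The Laurent polynomials $f_n^+$, $n\in\mathbb Z$, are linearly independent. Hence $\theta_+$ determines $X$. Applying $X$ to (3) and comparing the coefficients of $\bar f^-(1/z)$ and $\bar f^-(z)$ gives

$$\theta_+(z)\bar w(z)=\theta_-(z)w(z),\qquad \theta_+(z)\bar s(z)=\theta_-(1/z)s(z). \tag{11}$$

**Step 2: necessity.** Let $X$ be a metric. Testing it on long, remote pieces of plane waves shows that $\theta_\pm>0$ on the circle. There $\bar s(z)=\overline{s(1/z)}$, so (11) gives

$$\theta_+(z)\,|s(1/z)|^2=\theta_-(1/z)\,s(z)s(1/z).$$

This implies (ii).

The eigenvalues are real, so the $z_j$ are real. By (10),

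$$0<\langle\psi_j,X\psi_j\rangle=\theta_+(z_j)\,\overline{\textstyle\sum_n\psi_{j,n}^2}. \tag{12}$$

Now (6) gives $w'(z_j)\ne0$, which proves (i).

**Step 3: admissible symbols.** Assume (i) and (ii). By (5), $w(z)w(1/z)\ge4\sin^2k$ on the circle. So $w$ can vanish there only at $\pm1$, and the Lemma applies to $w$. By (i) its positive factor is $1$. Hence $w$ has real coefficients, and $|t|\le1$ on the circle.

Equations (11) become $\theta_+=\theta_-=:\theta$ and

$$\theta(z)\sigma(1/z)=\theta(1/z)\sigma(z).$$

Since $\sigma(z)$ and $\sigma(1/z)$ are coprime, $\sigma$ divides $\theta$. The quotient is invariant under $z\mapsto1/z$. Therefore $\theta=\sigma\,p(E)$ for a polynomial $p$.

**Step 4: construction.** Take $\theta=\sigma\,p(E)$ with $p$ real, and define

$$F_{mn}(z)=\theta(z)t(z)\bar f^+_m(z)f^-_n(z),\qquad \Theta_{mn}=\operatorname*{Res}_{z=0}\frac{F_{mn}(z)}{z}.$$

Multiplication by $\bar H$ from the left and by $H$ from the right both multiply $F$ by $E(z)$. So $\Theta$ solves (1) and equals $\Theta_*p(H)$.

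Let $D=\delta+\deg p$ be the degree of $\theta$. Since $t$ is regular at the origin, $F_{mn}=O(z^{m-n-D})$. Hence $\Theta_{mn}=0$ for $m-n>D$.

To treat the other side of the band, we enlarge the contour to the unit circle. Equations (3) and (4) give

$$f^-(z)=t(1/z)f^+(1/z)+\frac{s(1/z)}{w(1/z)}f^-(1/z),$$

$$\bar f^+(1/z)=t(z)\bar f^-(z)+\frac{\bar s(1/z)}{w(z)}\bar f^+(z).$$

Insert the first formula in $F_{mn}(z)$ and the second in $F_{mn}(1/z)$. In the sum, the mixed term $\bar f^+_m(z)f^-_n(1/z)$ has the coefficient

$$\frac{z-z^{-1}}{w(z)w(1/z)}\big[\theta(z)s(1/z)-\theta(1/z)\bar s(1/z)\big].$$

This vanishes, because $\theta=\sigma p(E)$ and $s=\sigma q$. The residues at the poles $z_j$ are evaluated using (3). With $\varphi^\pm=\bar f^\pm(e^{ik})$ the result is

$$\Theta_{mn}=\int_0^\pi|t|^2\Big[\theta(e^{ik})\varphi_m^+\overline{\varphi_n^+}+\theta(e^{-ik})\varphi_m^-\overline{\varphi_n^-}\Big]\frac{dk}{2\pi}+\sum_j\kappa_j\,\overline{\psi_{j,m}}\,\psi_{j,n}, \tag{13}$$

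$$\kappa_j=\frac{(z_j-z_j^{-1})^2\,p(E_j)}{z_j\,w'(z_j)\,q(z_j)}.$$

The function $\theta$ is real on the circle and the $\kappa_j$ are real. So $\Theta$ is Hermitian, and $\Theta_{mn}=0$ for $|m-n|>D$.

For large $m,n$, equation (4) gives $F_{mn}=\theta\,(z^{m-n}+r_Rz^{m+n})$, and the second term has no residue. Thus $\Theta$ has the symbol $\theta$. Steps 1 and 3, with linearity in $p$, now prove (a).

**Step 5: positivity.** Equations (6) and (10) give

$$\langle\psi_j,\Theta\psi_j\rangle=\frac{|\sigma(z_j)|^2\,z_jw'(z_j)q(z_j)}{(z_j-z_j^{-1})^2}\;p(E_j). \tag{14}$$

Together with the positivity of the symbol, this shows that the conditions in (b) are necessary.

Conversely, these conditions give $\Theta\ge0$ by (13). The matrix $\Theta$ differs in finitely many entries from the invertible Toeplitz operator with symbol $\theta>0$, so it is Fredholm. Its kernel is finite-dimensional and, by (1), invariant under $H$. A nonzero kernel would contain some $\psi_j$, contrary to (14). Hence $\Theta$ is invertible, which proves (b).

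**Step 6: width.** The least degree of a polynomial with the signs required in (b) is $\nu$. Such a polynomial always exists, so (i) and (ii) are sufficient. The outermost nonzero diagonals of $\Theta$ are $|m-n|=D$, which proves (c). ∎

## 5 Three solvable models

### 5.1 The model of [1]

Here $v_n=0$ and $a_{-1}=a_0=\sqrt{1-g^2}$, with $0<|g|<1$. The symmetrized matrix is real and has no eigenvalues, since $\|2-H\|\le2$. So $\sigma=1$ and $\Theta_*=I$. In the original basis $\Theta_*$ becomes the diagonal metric $\Theta_1$ of [1].

The matrix $\Theta_R$ of [1] has the symbol $z^{R-1}+z^{R-3}+\dots+z^{1-R}$. Therefore

$$\Theta_R=\Theta_1\,U_{R-1}(1-H/2),$$

with $U_{R-1}$ the Chebyshev polynomial of the second kind. These matrices span all band solutions. A finite sum $\sum_R\alpha_R\Theta_R$ is a metric exactly when

$$\sum_R\alpha_R\,\frac{\sin Rk}{\sin k}>0\qquad\text{on }[0,\pi].$$

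### 5.2 The gain–loss pair

Return to Section 4.2 and put $v=\xi+i\gamma$ with $\gamma\ne0$. The recurrence gives

$$s=-z\big(|v|^2+v/z+\bar vz\big),\qquad w=-\frac{(1+\lambda_+z)(1+\lambda_-z)}{z},\qquad \lambda_\pm=\xi\pm\sqrt{1-\gamma^2}.$$

For $|v|\le2$, the function $s$ has a non-real zero on the circle whose conjugate is not a zero, so (ii) fails. For $|v|>2$, condition (ii) holds with $\delta=1$ and, after rescaling $\sigma$, with $q=-z$. Since $\lambda_+\lambda_-=|v|^2-1>1$, condition (i) then means $|\gamma|<1$. Thus a band metric exists **exactly when $|v|>2$ and $|\gamma|<1$**.

In this domain $|\lambda_\pm|>1$. There are two eigenvalues $2+\lambda_\pm+1/\lambda_\pm$, on the same side of $[0,4]$. From $w'(-1/\lambda_\pm)=\lambda_\pm(\lambda_\pm-\lambda_\mp)$ we see that the nearer one has the sign $+$ and the farther one the sign $-$. So $\nu=1$ and $R_{\min}=3$. With $\Theta_*$ from (7), a narrowest metric is the pentadiagonal matrix

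$$\Theta=\xi\,\Theta_*\,(2+\xi+\xi^{-1}-H).$$

### 5.3 The three-center model of Jones

Let $a_n\equiv1$, $v_0=u$ and $v_{\mp M}=\pm i\gamma$, with $u,\gamma$ real and nonzero. Assume that

$$(2+|u|M)(2|\gamma|+\gamma^2M)<|u|. \tag{15}$$

Write $U_j$ for $U_j\big((z+z^{-1})/2\big)$. Identity (2) and the recurrence give

$$-s=\sum_nv_nz^nf_n^+,\qquad f_n^+=z^n+\sum_{m>n}U_{m-n-1}v_mf_m^+.$$

Evaluating these sums, we find

$$-s=u+Y\big[i\gamma(z^{-M}-z^M)+\gamma^2U_{M-1}\big],\qquad Y=z^M+z^{-M}+uU_{M-1}.$$

On the circle $s$ is real and $|U_{M-1}|\le M$. So (15) gives $-s/u>0$ there, and (ii) holds.

A common zero of $s$ and $\bar s$ would annihilate $Y\cdot(z^{-M}-z^M)$. This is impossible, since $Y=0$ implies $s=-u$, and $s$ has no zero on the circle. Hence we may take $\sigma=-s/u$ and $q=-u$, and $\delta=2M$.

Now let $\gamma$ decrease to zero. By (5), no zero of $w$ crosses the circle. At $\gamma=0$ we have $w=z-z^{-1}-u$, with one zero in the disc and $\varepsilon_1=+$. So there is exactly one simple zero throughout. It is real, because the spectrum of a $\mathcal{PT}$-symmetric operator is invariant under conjugation. The sign $\varepsilon_1$ is constant by continuity. Thus $\Theta_*$ itself is a metric, and $R_{\min}=2M+1$.

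With $M=L/h$, $u=hu_0$ and $\gamma=h\gamma_0$, this is the discretization of the potential

$$u_0\delta(x)+i\gamma_0[\delta(x+L)-\delta(x-L)]$$

studied in [5]. Condition (15) becomes $(2+|u_0|L)(2|\gamma_0|+\gamma_0^2L)<|u_0|$, which does not involve $h$. At every such spacing the model has an exact metric of range $2L$, and none of shorter range. In particular, the regime $hR(h)\to0$ considered in [1] is unavailable for it.

| Model | $\delta$ | $\nu$ | Least number of diagonals |
|---|---|---|---|
| Section 5.1 | 0 | 0 | 1 |
| Section 5.2 | 1 | 1 | 5 |
| Section 5.3 | $2M$ | 0 | $4M+1$ |

## 6 The absence of band metrics in higher dimensions

### 6.1 The statement

Let $H=-\triangle+V$ on $\ell^2(\mathbb Z^d)$, where $V$ is a bounded complex function. Let the ring $\mathcal R=\mathbb C[\mu_1^{\pm1},\dots,\mu_d^{\pm1}]$ act on bounded functions by $(\mu_jf)(n)=f(n+e_j)$. Following [15], we say that $f$ *has an annihilator* if $Pf=0$ for some nonzero $P\in\mathcal R$.

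A nonzero square-summable function has no annihilator, because a nonzero trigonometric polynomial vanishes only on a null set. The same holds almost surely for a sample of bounded, non-constant i.i.d. variables. Indeed, for each finite set $A$ the vectors $(f(n+\alpha))_{\alpha\in A}$ almost surely span $\mathbb C^A$.

**Theorem 2.** Let $d\ge2$.

- (a) If $\operatorname{Im}V$ has no annihilator, the only bounded band solution of (1) is zero. In particular, there is no band metric when $0\ne\operatorname{Im}V\in\ell^2$, whatever the real part of $V$.
- (b) If $V$ is real and has no annihilator, the bounded band solutions are exactly the polynomials in $H$.

Some such hypothesis is needed. If $V(n)=v_{n_1}$ is taken from Section 5.2, then $\Theta\otimes I$ is a band metric, and $\mu_2-1$ annihilates $V$.

### 6.2 The proof

**Step 1: the leading symbol.** This step adapts Berezin's classical argument for commuting differential operators.

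Write a nonzero bounded band solution as $X=\sum_\alpha x_\alpha T^\alpha$, with shifts $T_j$ and bounded functions $x_\alpha$. Put $X(z)=\sum_\alpha x_\alpha z^\alpha$. Equation (1) reads

$$\sum_j\big[(\mu_j-1)z_j+(\mu_j^{-1}-1)z_j^{-1}\big]X(z)=\sum_\alpha x_\alpha(\bar V-\mu^\alpha V)z^\alpha. \tag{16}$$

Grade by $\alpha_1+\dots+\alpha_d$, let $X_m\neq0$ be the top component, and put $\Lambda=\sum_j(\mu_j-1)z_j$. In degree $m+1$ we get $\Lambda X_m=0$.

Suppose that some coefficient $x_\alpha$ of $X_m$ is not $\mu_1$-invariant, and choose it with $\alpha_1$ maximal. The coefficient of $z^{\alpha+e_1}$ gives

$$(\mu_1-1)x_\alpha=-\sum_{j\ne1}(\mu_j-1)x_{\alpha+e_1-e_j}.$$

The right side is $\mu_1$-invariant, so $x_\alpha$ is affine in $n_1$. Being bounded, it is constant in $n_1$, a contradiction. The same argument applies in every direction.

Hence $X_m=\theta(z)$ has constant coefficients. With $\mu z=(\mu_1z_1,\dots,\mu_dz_d)$, the degree $m$ part of (16) is

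$$\Lambda X_{m-1}=\theta(z)\bar V-\theta(\mu z)V. \tag{17}$$

**Step 2: a relation between $V$ and $\bar V$.** Let $K$ be the field of fractions of $\mathcal R$. We work in the $K$-vector space $K\otimes_{\mathcal R}\ell^\infty$, where the class $[f]$ vanishes exactly when $f$ has an annihilator. Conjugation preserves this property. So $[V]\ne0$ in both cases of the theorem.

Order the monomials in $z_3,\dots,z_d$ lexicographically. Let $z^\beta\theta_0(z_1,z_2)$ be the lowest part of $\theta$; for $d=2$ take $\theta_0=\theta$ and $\beta=0$. The lowest part of $\Lambda$ is $(\mu_1-1)z_1+(\mu_2-1)z_2$. By (17), this form divides

$$\theta_0(z_1,z_2)[\bar V]-\mu^\beta\theta_0(\mu_1z_1,\mu_2z_2)[V].$$

The homogeneous Laurent polynomial $\theta_0$ is a multiple of a monomial times factors $z_1-cz_2$ with $c\ne0$. Substituting $z_1=1-\mu_2$ and $z_2=\mu_1-1$, we obtain $[\bar V]=\rho\,[V]$, where

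$$\rho=\mu^\alpha\prod_c\frac{\mu_1+c\mu_2-(1+c)\mu_1\mu_2}{1+c-c\mu_1-\mu_2} \tag{18}$$

for some $\alpha\in\mathbb Z^d$. Factors with $c=-1$ equal one and are omitted. The element $\rho\in K$ is unique, because $[V]\ne0$.

**Step 3: reflection.** Repeat the argument after the reflection $n_2\mapsto-n_2$. The same $\rho$ then also has the form (18) with $\mu_2$ replaced by $\mu_2^{-1}$.

All numerators and denominators in the two expressions are irreducible trinomials. Their exponents form right triangles, and the four types have four different orientations. Trinomials of different types are therefore not equal up to a unit of $\mathcal R$. By unique factorization both products are empty, so $\rho=\mu^\alpha$.

Conjugating $[\bar V]=\mu^\alpha[V]$ gives $[V]=\mu^\alpha[\bar V]=\mu^{2\alpha}[V]$. Hence $\alpha=0$ and $[\operatorname{Im}V]=0$. This proves (a).

**Step 4: real potentials.** For real $V$, equation (17) shows that $\Lambda$ divides $\theta(z)-\theta(\mu z)$ over $K$. The coefficients $\mu_j-1$ are coprime, so by Gauss's lemma it does so over $\mathcal R$.

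Thus $\theta(z')=\theta(z)$ whenever $\sum z'_j=\sum z_j$. By homogeneity $\theta=c(\sum_jz_j)^m$, and $m\ge0$ because $\theta$ is a Laurent polynomial. The band solution $X-c(-H)^m$ is zero or has a lower top degree. Since top degrees are nonnegative, induction proves (b). ∎

## 7 Discussion

Theorem 1 describes the ambiguity of a band metric completely: it is the choice of the polynomial $p$. This choice does not affect the scattering probabilities. Under (i) and (ii), equation (5) and the factorization $s=\sigma q$ give

$$|t|^2+|r_Lr_R|=1,\qquad \Big|\frac{r_L}{r_R}\Big|=\frac{\sigma(z)}{\sigma(1/z)}.$$

A remote wave $z^n$ carries the weight $\theta(z)$ in the metric. The weighted reflection probability is therefore $\theta(1/z)|r_L|^2/\theta(z)=|r_Lr_R|$ for every $p$. For $\mathcal{PT}$-symmetric models, the first identity is the branch $|t|\le1$ of the generalized unitarity relation of Ge, Chong and Stone [16].

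The results have definite limits. Theorem 1 assumes nearest-neighbor hopping and finite support. Theorem 2 excludes exact band structure but says nothing about metrics with decaying tails. Section 5.3 fixes the least range at every lattice spacing, but we have not proved that the metrics converge as $h\to0$.
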